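\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\lo}{\mathsf{bot}}
\newcommand{\hi}{\mathsf{top}}

\begin{document}
\title{Contracts with Private Costs:\\ A Sharp Characterization and Tight Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent takes a hidden action and privately knows his cost per unit-of-effort. Which assignments of actions to types can a principal implement? Alon, D\"utting and Talgam-Cohen (EC 2021) answered this for deterministic rules, separately for finite type spaces and for intervals, using deviation plans that involve all types at once.

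We give one characterization that holds for every compact type space and also covers lotteries over actions and payments. Its certificates are as small as possible. If the rule changes effort across $J$ gaps of the type space, then $J+1$ reports suffice to certify that a monotone rule is not implementable, and $J+1$ may be necessary. On an interval, the question reduces to the classic one without types, under an explicit cost function.

We present two applications. First, an additive $\epsilon$-approximation to the optimal deterministic contract can be computed in time $2^{O(1/\epsilon)}$ times a fixed polynomial, for any numbers of actions, outcomes and types. Under Gap-ETH the exponent is optimal. Second, the virtual welfare maximizer is implementable in every instance if and only if the ratio of virtual cost to cost is non-decreasing. This determines exactly how far the implementability result of Alon et al.\ for uniform costs extends.
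\end{abstract}

\section{Introduction}

Mechanism design asks how to learn what an agent knows, and contract theory asks how to direct what he does. Each rests on a characterization. In single-parameter mechanism design, an allocation rule is implementable exactly when it is monotone~\cite{Mye81}. In contract theory, an action is implementable exactly when no cheaper mixture of actions produces the same distribution over outcomes (see~\cite{GH83,DRT19}). A firm that hires a freelancer faces both problems together, since it observes neither how hard he works nor what his time is worth to him.

Alon, D\"utting and Talgam-Cohen~\cite{ADT21} study a model of this situation in which the agent's type is a single number, his cost per unit-of-effort. Their main theorem unifies the two classic characterizations. A rule is implementable unless the types can jointly plan misreports and actions that reproduce the intended outcome distributions at a lower total cost.

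\paragraph{The need for a local characterization.}
The difficulty in this model is that the agent can misreport and disobey at the same time. The payments offered to one type must therefore deter every other type from every action. The characterization of~\cite{ADT21} accordingly couples all types (for an interval, all breakpoints of the rule) in one linear system. This suffices to test a given rule, but it offers little guidance in searching over rules. The algorithm of~\cite{ADT21} is exponential in the number of actions, and their analysis of virtual welfare covers only uniform costs.

\paragraph{One function in place of all types.}
Our starting point is that the types constrain an offer only through one concave function of effort. This \emph{cap} is the most that can be paid for a given amount of effort without attracting a deviation. Once the cap is fixed, different reports no longer interact. The allocation rule determines the cap up to an additive constant and one number for each gap in the type space.

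\subsection{Our Results}

Call a way of disobeying a recommendation a \emph{disguise} if it leaves the distribution over outcomes unchanged.

\begin{theorem*}[Informal characterization; see Theorem~\ref{thm:char}]
On any compact type space, a possibly randomized allocation rule is implementable if and only if it is monotone and every mixture of disguises satisfies one explicit integral inequality. If effort changes across $J$ gaps, mixtures of $J+1$ disguises suffice. This number cannot be reduced.
\end{theorem*}

The statement is simplest for a deterministic rule $x$ on $[0,\bar c]$, where action $k$ requires $\gamma_k$ units of effort. The rule is implementable if and only if it is monotone and each action it recommends is implementable in the classic problem \emph{without types} in which action $k$ costs
\[
\int_0^{\bar c}\min\{\gamma_k,\gamma_{x(z)}\}\,dz .
\]
We also obtain a formula for the cheapest payments under limited liability.

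Our first application searches over caps rather than over rules. Expected rewards, efforts and types are normalized to $[0,1]$, as in~\cite{BCC25}.

\begin{theorem*}[Tight approximation; see Theorems~\ref{thm:alg} and~\ref{thm:hard}]
The optimal deterministic contract can be approximated within an additive $\epsilon$ in time $2^{O(1/\epsilon)}\cdot\poly(\text{input size})$. Under Gap-ETH, time $2^{o(1/\epsilon)}\cdot\poly(\text{input size})$ is impossible.
\end{theorem*}

The main open question of~\cite{ADT21} asks whether Myerson's candidate, the virtual welfare maximizer, is implementable beyond uniform costs. Our second application identifies the distributions for which it is.

\begin{theorem*}[Virtual welfare; see Theorem~\ref{thm:virtual}]
The virtual welfare maximizer is implementable in every instance if and only if $\varphi(c)/c$ is non-decreasing, where $\varphi$ is the virtual cost.
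\end{theorem*}

The condition holds for truncated exponential, gamma, Weibull and log-normal costs. It fails for some regular distributions, and then diminishing marginal returns do not help. Being \emph{optimal} in every instance is a much stronger demand, which forces a power law on the relevant range of costs (Proposition~\ref{prop:power}).

\subsection{Related Work}

The closest work is~\cite{ADT21}, which also shows that lotteries over pairs of actions and payments can raise revenue and leaves their study open. Alon, D\"utting, Li and Talgam-Cohen~\cite{ADLT23} exhibit one distribution whose virtual welfare maximizer is monotone but not implementable. They also give a characterization for an interval of types, valid for randomized contracts, in terms of the payments offered to each report. Castro-Pires, Chade and Swinkels~\cite{CCS24} give conditions that rule out double deviations in a smooth model. On an interval, our Lemma~\ref{lem:cap} is a close relative of these conditions. Theorem~\ref{thm:char} goes further by eliminating the payments, allowing arbitrary gaps, and finding the optimal size of a certificate. Duality between implementability and undetectable deviations is developed in general by Rahman~\cite{Rah11}.

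On the computational side, Castiglioni, Chen, Li, Xu and Zuo~\cite{CCLXZ25} show that constant multiplicative approximation is NP-hard in this model. Bernasconi, Castiglioni and Celli~\cite{BCC25} give an additive approximation scheme, and rule out an additive FPTAS, for the variant in which all types face a single payment vector. Their scheme enumerates an action for each bucket of types, so the degree of its polynomial running time grows with $1/\epsilon$. For menus, Castiglioni, Marchesi and Gatti~\cite{CMG22} give an additive scheme when the number of outcomes is constant, even for multi-dimensional types. We are not aware of an earlier scheme for our problem whose degree is independent of $\epsilon$, or of a matching lower bound. Our algorithm borrows two ideas. One is to repair approximate incentives by mixing in the reward vector~\cite{DRT21,CMG22}. The other is that convex functions have small metric entropy~\cite{Bro76}.

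Implementation by menus of affine payments under a convexity condition is classic~\cite{LT86,MR89,CGR92}, and the sufficiency half of Theorem~\ref{thm:virtual} follows that idea. Our contribution there is a condition on the distribution alone that is also necessary.

\section{Model}

We use the model of~\cite{ADT21}, extended to general type spaces and to lotteries. Let $[n]=\{0,\dots,n\}$.

\subsection{Single-Parameter Principal-Agent Instance}

Action $i\in[n]$ requires $\gamma_i$ units of effort and induces a distribution $F_i$ over outcomes $[m]$. Outcome $j$ has reward $r_j\ge0$, and $R_i=F_i\cdot r$. We assume $0=\gamma_0<\dots<\gamma_n$ and $0=R_0<\dots<R_n$. Outcome $0$ occurs if and only if the \emph{null action} $0$ is taken.

An agent of type $c$ pays $c\gamma_i$ for action $i$. The type is drawn from a distribution $G$ on a non-empty compact set $C\subset\mathbb R_{\ge0}$, whose smallest and largest elements are $\underline c$ and $\bar c$.

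\subsection{Contracts}

An \emph{allocation rule} maps each report $c$ to a distribution $x(c)$ over actions, with expected effort $e(c)=\sum_i x_i(c)\gamma_i$. A \emph{contract} $(x,t)$ also specifies a payment vector $t^{c,i}\in\mathbb R_{\ge0}^{m+1}$ for each $i\in\supp x(c)$. The agent reports $c$, sees a recommendation $i\sim x(c)$ together with $t^{c,i}$, and chooses any action. If every $x(c)$ is a point mass, the rule is \emph{deterministic}. We then write $x(c)$ for the action and $t^c$ for the payment vector.

A \emph{response} at report $c$ is a map $\delta:\supp x(c)\to[n]$ from recommendations to actions. Its expected effort and payment are
\[
\gamma^c_\delta=\sum_i x_i(c)\,\gamma_{\delta(i)},\qquad T^c_\delta=\sum_i x_i(c)\,F_{\delta(i)}\cdot t^{c,i}.
\]

\begin{definition}
A contract is \emph{incentive compatible (IC)} if
\[
U(c):=T^c_{\id}-c\,e(c)\ \ge\ T^{c'}_\delta-c\,\gamma^{c'}_\delta
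\]
for all $c,c'\in C$ and all responses $\delta$ at $c'$. A rule is \emph{implementable} if it is the allocation rule of an IC contract.
\end{definition}

The \emph{revenue} $\Rev$ of a contract is its expected reward minus its expected payment. We write $\OPT$ for the supremum of $\Rev$ over deterministic IC contracts. Any finite menu of payment vectors defines such a contract, by recommending a best response to each type.

\subsection{An Example}

\begin{example}[\cite{ADT21}]\label{ex}
Let $\gamma=(0,1,3,10)$, $F_2=\frac12F_1+\frac12F_3$ and $C=\{1,4\}$. Consider the rule that recommends action $2$ to both types.
\end{example}

Mixing actions $1$ and $3$ takes more effort on average than action $2$, so neither type gains from this mixture alone. Nevertheless the rule is not implementable. We will see below that one report is enough to show this.

\section{Characterization of Contract Implementability}

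Section~\ref{sec:prop} introduces the objects that appear in the characterization. Section~\ref{sec:gen} states and proves it, and Section~\ref{sec:int} specializes it to intervals.

\subsection{Properties of Allocation Rules}\label{sec:prop}

A rule is \emph{monotone} if $e$ is non-increasing. A \emph{gap} is a connected component $(z^-,z^+)$ of $[\underline c,\bar c]\setminus C$. For a monotone rule and $z\in[0,\bar c]$, let
\[
Y(z)=\begin{cases}\{\gamma_n\}& z<\underline c,\\ \{e(z)\}& z\in C,\\ [e(z^+),e(z^-)]& z\text{ lies in the gap }(z^-,z^+).\end{cases}
\]

\begin{definition}
A \emph{completion} of a monotone rule is a function $y$ on $[0,\bar c]$ that satisfies $y(z)\in Y(z)$ and is constant on each gap. Its \emph{cap} is
\[
\Phi_y(\gamma)=\int_0^{\bar c}\min\{\gamma,y(z)\}\,dz .
\]
\end{definition}

Completions are non-increasing. Caps are concave, non-decreasing and $\bar c$-Lipschitz on $\mathbb R$.

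\begin{definition}
A \emph{disguise} $d$ consists of a report $c$ and, for each $i\in\supp x(c)$, a distribution $\lambda^i$ over actions with $\sum_k\lambda^i_kF_k=F_i$. Let $q_i$ be the quantile function of $\gamma_k$ for $k\sim\lambda^i$, and let $\omega$ be uniform on $(0,1)$. Define
\[
\Gamma_d=\sum_i x_i(c)\,q_i(\omega),\qquad H_d(w)=\E[\min\{\Gamma_d,w\}]-\min\{e(c),w\}.
\]
A \emph{plan} is a finitely supported distribution $\pi$ over disguises, and $H_\pi=\sum_d\pi_dH_d$.
\end{definition}

For a deterministic rule, a disguise is a mixture of actions that looks like $x(c)$, and $\Gamma_d$ is its random effort. For a lottery, the same $\omega$ is used for all recommendations, so that high-effort deviations are grouped together.

\subsection{Characterization for General Type Spaces}\label{sec:gen}

\begin{theorem}[Characterization]\label{thm:char}
An allocation rule is implementable if and only if it is monotone and every plan $\pi$ satisfies
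\begin{equation}\label{eq:test}
\int_0^{\bar c}\ \max_{w\in Y(z)}H_\pi(w)\,dz\ \ge\ 0 .
\end{equation}
If $e(z^-)>e(z^+)$ for exactly $J<\infty$ gaps, it suffices to check plans with at most $J+1$ disguises. For every $J\ge1$ there is a deterministic monotone rule with $J$ such gaps that is not implementable, although every plan using at most $J$ different reports satisfies~\eqref{eq:test}.
\end{theorem}

The number $H_\pi(w)$ is the additional effort required by the plan when effort is counted only up to level $w$. Condition~\eqref{eq:test} sums this quantity over all costs $z$, truncating at the effort assigned to $z$. Within a gap, the principal chooses the truncation that suits her best.

The proof relies on two lemmas. The first replaces the incentive constraints of all types by the cap. It does not use the sign of the payments.

\begin{lemma}\label{lem:cap}
A contract $(x,t)$ is IC if and only if $x$ is monotone and there are a completion $y$ and a number $s$ such that, for every report $c$,
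\begin{equation}\label{eq:cap}
T^c_\delta\le s+\Phi_y(\gamma^c_\delta)\quad\text{for all responses }\delta,\text{ with equality for }\delta=\id .
\end{equation}
In that case $U(c)=s+\int_c^{\bar c}y(z)\,dz$ for all $c\in C$.
\end{lemma}

\begin{proof}
For every completion $y$, every $z\in[\underline c,\bar c]$ and every $\gamma\in[0,\gamma_n]$,
\begin{equation}\label{eq:conj}
\Phi_y(\gamma)\ \le\ z\gamma+\int_z^{\bar c}y .
\end{equation}
Equality holds if $y\ge\gamma$ to the left of $z$ and $y\le\gamma$ to its right. Thus it holds for some $z\in[\underline c,\bar c]$, and it holds for $z=c\in C$ when $\gamma=e(c)$. Under~\eqref{eq:cap}, type $c$ therefore gets at most $s+\int_c^{\bar c}y$ from any report and response, and exactly this amount from truthful obedience. So the contract is IC.

Conversely, suppose that the contract is IC. For $c<c'$ in $C$, the constraints for obedient misreports give
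\[
e(c')(c'-c)\le U(c)-U(c')\le e(c)(c'-c).
\]
Hence $x$ is monotone. Extend $U$ linearly across each gap, and let $y$ be minus its slope there. By the displayed inequalities this defines a completion.

For $z<z'$ in $[\underline c,\bar c]$ we have $y(z')(z'-z)\le U(z)-U(z')\le y(z)(z'-z)$. This is immediate within a gap, and otherwise follows by splitting $[z,z']$ at its first and last points in $C$. Taking Riemann sums gives $U(z)=s+\int_z^{\bar c}y$ with $s=U(\bar c)$.

By~\eqref{eq:conj}, $s+\Phi_y(\gamma)$ is the minimum of $U(z)+z\gamma$ over $[\underline c,\bar c]$. This function of $z$ is affine on gaps, so the minimum is attained in $C$. Now IC says that $T^c_\delta\le U(z)+z\gamma^c_\delta$ for all $z\in C$, which is the inequality in~\eqref{eq:cap}. Finally, $T^c_{\id}=U(c)+c\,e(c)=s+\Phi_y(e(c))$.
\end{proof}

The second lemma eliminates the payments. For a disguise $d$ at report $c$, define
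\[
f_d(y)=\E[\Phi_y(\Gamma_d)]-\Phi_y(e(c))=\int_0^{\bar c}H_d(y(z))\,dz .
\]

\begin{lemma}\label{lem:dual}
Fix a completion $y$ of a monotone rule. Non-negative payments satisfying~\eqref{eq:cap} exist for some $s$ if and only if $f_d(y)\ge0$ for every disguise $d$.
\end{lemma}

\begin{proof}
First allow payments of either sign. Adding a constant to all payments only changes $s$, so take $s=0$. Fix a report $c$ and put $\tau^i=x_i(c)\,t^{c,i}$. Consider
\begin{equation}\label{eq:lp}\tag{LP}
\max\ \sum_iF_i\cdot\tau^i\qquad\text{s.t.}\quad\sum_iF_{\delta(i)}\cdot\tau^i\le\Phi_y(\gamma^c_\delta)\quad\forall\delta .
\end{equation}
The program is feasible (take $\tau=0$), and the constraint for $\delta=\id$ bounds its value by $\Phi_y(e(c))$. Condition~\eqref{eq:cap} can be met at $c$ exactly when this bound is attained. The dual is
\[
\min\ \sum_\delta\mu_\delta\,\Phi_y(\gamma^c_\delta)\qquad\text{s.t.}\quad\mu\ge0,\qquad\sum_\delta\mu_\delta F_{\delta(i)}=F_i\quad\forall i\in\supp x(c).
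\]
Summing coordinates shows that a feasible $\mu$ is a probability distribution. So the feasible solutions are precisely the couplings of the distributions $(\lambda^i)_i$ of a disguise at $c$.

We use the following fact~\cite{MN79}. If bounded random variables $X_i$ have quantile functions $Q_i$, and $\Phi$ is concave, then $\E\,\Phi(\sum_iX_i)\ge\E\,\Phi(\sum_iQ_i(\omega))$. Apply it to $X_i=x_i(c)\gamma_{\delta(i)}$ with $\delta\sim\mu$. It shows that the best coupling for a given disguise $d$ has value $\E\,\Phi_y(\Gamma_d)$. By strong duality, \eqref{eq:cap} can be met at $c$ if and only if $f_d(y)\ge0$ for all disguises at $c$.

It remains to make all payments non-negative with the same $s$. The program~\eqref{eq:lp} has an optimal solution on a minimal face of its feasible region. Such a solution can be taken to be one of finitely many linear functions of the right-hand side. These functions depend only on $\supp x(c)$, and the right-hand side has entries in $[0,\bar c\gamma_n]$. So we may choose all entries of all $\tau^i$ in $[-M,M]$, with $M$ independent of $c$. Add a constant $M_i\ge M$ to every entry of $\tau^i$, where $\sum_iM_i=(n+1)M$. The payments become non-negative and satisfy~\eqref{eq:cap} with $s=(n+1)M$.
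\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemmas~\ref{lem:cap} and~\ref{lem:dual}, a rule is implementable if and only if it is monotone and some completion $y$ has $f_d(y)\ge0$ for all $d$. The values of a completion on different gaps can be chosen independently. Hence the left-hand side of~\eqref{eq:test} equals $\max_y\sum_d\pi_df_d(y)$, and the conditions are necessary.

For sufficiency, suppose that $x$ is monotone but not implementable. The set $K$ of completions is a product of compact intervals, one for each gap across which effort changes. Each $f_d$ is continuous on $K$, since $H_d$ is Lipschitz and the gaps have finite total length. Each $f_d$ is also concave. Indeed, by monotonicity no $e(c)$ lies in the interior of any $Y(z)$, so $\min\{e(c),\cdot\}$ is affine on $Y(z)$ and $H_d$ is concave there.

The sets $\{y\in K:f_d(y)\ge0\}$ are therefore compact and convex, and their intersection is empty. So a finite family $D$ of them has empty intersection. If $K$ has dimension $J<\infty$, Helly's theorem lets us take $|D|\le J+1$. The set
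\[
\{u\in\mathbb R^D:\ \text{some }y\in K\text{ has }u_d\le f_d(y)\text{ for all }d\in D\}
\]
is closed, convex and downward closed, and it misses the origin. Separating it strictly from the origin gives a probability vector $\pi$ with $\max_y\sum_{d\in D}\pi_df_d(y)<0$. This plan violates~\eqref{eq:test}.

The last assertion is proved in Appendix~\ref{app:tight}.
\end{proof}

In Example~\ref{ex} effort does not change across the gap, so $J=0$ and $\Phi_y(\gamma)=\gamma+3\min\{\gamma,3\}$ on $[0,10]$. The equal mixture of actions $1$ and $3$ is a disguise with value $\frac12(4+19)<12=\Phi_y(3)$. This shows that the rule is not implementable.

\subsection{Characterization for an Interval of Types}\label{sec:int}

When $C$ is an interval, the completion is unique and the cap is
\[
\Phi(\gamma)=\underline c\,\gamma+\int_{\underline c}^{\bar c}\min\{\gamma,e(z)\}\,dz\qquad(0\le\gamma\le\gamma_n).
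\]

\begin{corollary}\label{cor:int}
Let $C$ be an interval. A deterministic rule is implementable if and only if it is monotone and, for every recommended action $i$ and every distribution $\lambda$ over actions,
\[
\sum_k\lambda_kF_k=F_i\quad\Longrightarrow\quad\sum_k\lambda_k\Phi(\gamma_k)\ge\Phi(\gamma_i).
\]
Its cheapest implementation pays each type $c$ the expected amount $s^*+\Phi(\gamma_{x(c)})$, where
\[
s^*=\max\Big\{0,\ \sup\frac{\Phi(\gamma_i)-\sum_k\lambda_k\Phi(\gamma_k)}{\sum_k\lambda_k-1}\Big\}.
\]
The supremum is over recommended $i$ and $\lambda\ge0$ with $\sum_k\lambda_kF_k\ge F_i$ and $\sum_k\lambda_k>1$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:char} with $J=0$. For the second, $s=U(\bar c)\ge0$ because the null action is available. Given $s\ge0$, we need a vector $t\ge0$ with $F_k\cdot t\le s+\Phi(\gamma_k)$ for all $k$ and equality at $k=i$. By duality it exists if and only if $\sum_k\lambda_k(s+\Phi(\gamma_k))\ge s+\Phi(\gamma_i)$ for all $\lambda\ge0$ with $\sum_k\lambda_kF_k\ge F_i$. Every such $\lambda$ has total mass at least $1$. Those of mass $1$ are disguises and satisfy the inequality. The others give the stated bounds on $s$.
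\end{proof}

\paragraph{Computational implications.}
Implementability on an interval is decided by at most $n+1$ independent linear programs, each with $m+1$ variables and $n+1$ constraints. They replace the single program of~\cite{ADT21}, which has $O(nm)$ variables and $O(n^3)$ constraints.

\paragraph{When monotonicity is sufficient.}
On $[0,\bar c]$ with $\bar c>0$, every monotone rule is implementable if and only if no $F_i$ is a mixture of the other $F_k$. If there is no such mixture, all disguises are trivial and $H_\pi=0$. If there is one, it has expected reward $R_i$, so it uses an action below $i$. The constant rule $x\equiv i$ has $\Phi(\gamma)=\bar c\min\{\gamma,\gamma_i\}$ and violates Corollary~\ref{cor:int}.

\section{Applying the Characterization}

We first use the cap to approximate the optimal contract for an arbitrary distribution. We then determine when Myerson's approach applies.

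\subsection{A Tight Approximation Scheme for Any Number of Actions}

In this subsection $R_n,\gamma_n,\bar c\le1$. The distribution $G$ is given explicitly or by an oracle for the probabilities of intervals.

\begin{theorem}\label{thm:alg}
A deterministic IC contract with revenue at least $\OPT-\epsilon$ can be computed in time $2^{O(1/\epsilon)}\cdot\poly(\text{input size})$.
\end{theorem}

We need the cap to accuracy about $\epsilon^2$. Concavity lets us specify it to this accuracy with only $O(1/\epsilon)$ bits.

\begin{lemma}\label{lem:net}
For each integer $N\ge1$ one can list $2^{O(N)}$ functions, in time $2^{O(N)}$, with the following property. For every concave, non-decreasing, $1$-Lipschitz $\Psi:\mathbb R\to\mathbb R$ with $\Psi(0)\in[0,1]$, some listed $\widehat\Psi$ satisfies $\Psi\le\widehat\Psi\le\Psi+2/N^2$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $M(w)=\max_\gamma\{\Psi(\gamma)-(\gamma-w)^2/2\}$. The maximand is jointly concave, so $M$ is concave. Also $M(w)+w^2/2$ is a maximum of affine functions, so it is convex. The second differences of $M$ on a grid of step $1/N$ therefore lie in $[-1/N^2,0]$. On $[-1,1]$ we have $-1\le\Psi\le M\le\Psi+\frac12\le3$.

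The integers $M_j=\lceil N^2M(j/N)\rceil$, for $|j|\le N$, thus lie in $[-N^2,3N^2]$ and have second differences in $\{-2,-1,0,1\}$. There are $O(N^416^N)$ such sequences. For each of them, list
\[
\widehat\Psi(\gamma)=\min_{|j|\le N}\big\{M_j/N^2+(\gamma-j/N)^2/2\big\}.
\]
For the sequence that comes from $\Psi$, the definition of $M$ gives $\widehat\Psi\ge\Psi$. Now fix $\gamma\in[0,1]$ and a supergradient $p\in[0,1]$ of $\Psi$ at $\gamma$. Bounding $\Psi$ by its tangent gives $M(w)\le\Psi(\gamma)+p(w-\gamma)+p^2/2$, that is,
\[
M(w)+(\gamma-w)^2/2\le\Psi(\gamma)+(w-\gamma+p)^2/2 .
\]
Take for $w$ the grid point nearest to $\gamma-p\in[-1,1]$. This yields $\widehat\Psi(\gamma)\le\Psi(\gamma)+1/N^2+1/(8N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $N=\lceil3/\epsilon\rceil$ and $\alpha=1/N$. Go over the functions $\widehat\Psi$ of Lemma~\ref{lem:net} that are non-negative at every $\gamma_k$. For each action $i$, compute a solution $t^i$ of
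\[
\max\ F_i\cdot t\qquad\text{s.t.}\quad t\ge0,\qquad F_k\cdot t\le\widehat\Psi(\gamma_k)\quad\forall k,
\]
and form the menu $\{(1-\alpha)t^i+\alpha r:i\in[n]\}$. The agent's best responses are given by the upper envelope of $n+1$ lines in $c$, so the revenue of the menu can be computed with $O(n)$ interval probabilities. Output the best menu.

Consider any deterministic IC contract $(x,t)$ with $\Rev\ge0$, and let $\Psi=s+\Phi_y$ be as in Lemma~\ref{lem:cap}. Every type is paid at least $s$ in expectation, so $0\le s\le1$. Take the function $\widehat\Psi$ that Lemma~\ref{lem:net} provides for $\Psi$.

Fix a type $c$, and let $i=x(c)$ and $P=R_i-\Psi(\gamma_i)$. Thus $P$ is the principal's original utility from $c$. The vector $t^c$ is feasible in the program for $i$, so $F_i\cdot t^i\ge\Psi(\gamma_i)$. In the new menu, type $c$ can therefore secure
\[
(1-\alpha)\Psi(\gamma_i)+\alpha R_i-c\gamma_i=U(c)+\alpha P .
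\]
Suppose that he chooses the entry built from $t^{i'}$ and takes action $k$. Write $T=F_k\cdot t^{i'}$. By~\eqref{eq:conj}, $T-c\gamma_k\le\Psi(\gamma_k)+2/N^2-c\gamma_k\le U(c)+2/N^2$. His utility is thus at most $U(c)+2/N^2+\alpha(R_k-T)$.

Comparing the two bounds gives $R_k-T\ge P-2/N$. The principal receives $(1-\alpha)(R_k-T)$ from this type. Her revenue is therefore at least $(1-\alpha)(\Rev-2/N)\ge\Rev-3/N$.
\end{proof}

The exponent cannot be improved under the Gap Exponential Time Hypothesis~\cite{Din16,MR17}. Gap-ETH asserts that, for some constants $\xi,D>0$, no $2^{o(\nu)}$-time algorithm distinguishes satisfiable 3-CNF formulas with $\nu$ variables and at most $D\nu$ clauses from those in which every assignment falsifies a $\xi$ fraction of the clauses.

\begin{theorem}\label{thm:hard}
Under Gap-ETH, no algorithm computes a deterministic IC contract with revenue at least $\OPT-\epsilon$ in time $2^{o(1/\epsilon)}\cdot\poly(\text{input size})$, even for finite type spaces. Unless $\mathrm P=\mathrm{NP}$, no algorithm does so in time polynomial in the input size and $1/\epsilon$.
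\end{theorem}

The proof, in Appendix~\ref{app:hard}, encodes an $N$-vertex graph in perturbations of the cap of size about $1/N^2$. The size of a largest independent set then shows up in the revenue at scale $1/N$. The main obstacle is that the principal could erase such small perturbations by slightly tilting her payment vectors. We prevent this with two additional types, one at each end of the effort range.

\subsection{The Virtual Welfare Maximizer beyond Uniform Costs}

Let $\varphi$ be any function on $C$ with $\varphi(c)\ge c$, and with $\varphi(0)=0$ if $0\in C$. It may be the virtual cost $c+G(c)/g(c)$ of a distribution with density $g$, its discrete analog, or an ironed version of either. A \emph{virtual welfare maximizer} is a deterministic rule with $x(c)\in\arg\max_i\{R_i-\varphi(c)\gamma_i\}$ for all $c$. We write $\sigma(c)=c/\varphi(c)$ for $c>0$, and $\sigma(0)=1$.

\begin{theorem}\label{thm:virtual}
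If $\varphi(c)/c$ is non-decreasing on $C\setminus\{0\}$, then in every instance every virtual welfare maximizer is implementable. The payment vector $t^c$ can be taken to be $\sigma(c)\,r$ plus a constant. Otherwise, there is an instance with at most four actions, three outcomes and diminishing marginal returns in which no virtual welfare maximizer is implementable.
\end{theorem}

Diminishing marginal returns means that $(R_i-R_{i-1})/(\gamma_i-\gamma_{i-1})$ is non-increasing in $i$.

\begin{proof}
Suppose that $\sigma$ is non-increasing. Extend it to a non-increasing function from $[0,\bar c]$ to $(0,1]$. Extend $\varphi$ by $\varphi(z)=z/\sigma(z)$, and extend $x$ as a maximizer. It suffices to implement the extended rule, which is monotone because $\varphi$ is strictly increasing.

Let $\rho$ be the least concave majorant of the points $(\gamma_k,R_k)$. For almost every $\gamma\in(0,\gamma_n)$, the derivative $v=\rho'(\gamma)$ exists and $\Phi'(\gamma)$ is the length of $\{z:e(z)>\gamma\}$. Moreover, $\varphi(z)<v$ implies $e(z)>\gamma$, and $\varphi(z)>v$ implies $e(z)<\gamma$. Fix a type $c$.
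\begin{itemize}
\item If $\gamma>e(c)$, then $v\le\varphi(c)$, so $\sigma(c)v\le c$. Every $z<\sigma(c)v$ has $\varphi(z)\le z/\sigma(c)<v$. Hence $\Phi'(\gamma)\ge\sigma(c)\rho'(\gamma)$.
\item If $\gamma<e(c)$, then $v\ge\varphi(c)$, so $\sigma(c)v\ge c$. Every $z>\sigma(c)v$ has $\varphi(z)\ge z/\sigma(c)>v$. Hence $\Phi'(\gamma)\le\sigma(c)\rho'(\gamma)$.
\end{itemize}
Integrate from $e(c)$ to $\gamma_k$, and use $\rho(e(c))=R_{x(c)}$ and $\rho(\gamma_k)\ge R_k$. This gives $\Phi(\gamma_k)-\Phi(e(c))\ge\sigma(c)(R_k-R_{x(c)})$. The payments
\begin{equation}\label{eq:affine}
t^c_j=s+\Phi(e(c))+\sigma(c)\,(r_j-R_{x(c)})
\end{equation}
therefore satisfy~\eqref{eq:cap}. They are non-negative for $s=R_n$.

Conversely, suppose that $0<c<c'$ and $\varphi(c)/c>\varphi(c')/c'$. If $\varphi(c)>\varphi(c')$, take a single costly action with $R_1/\gamma_1$ strictly between these two values. Then no maximizer is monotone.

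Otherwise, choose $v_2<\varphi(c)\le\varphi(c')<v_1$ so close to $\varphi(c)$ and $\varphi(c')$ that $v_1c<v_2c'$. Let $\gamma=(0,1,2,3)$ and $R=(0,v_1,2v_1,2v_1+v_2)$. Each costly action $i$ yields reward $R_3$ with probability $R_i/R_3$, and a non-null outcome of reward $0$ otherwise. Every maximizer recommends action $2$ to both $c$ and $c'$. If it is monotone, every completion has $\Phi_y(2)-\Phi_y(1)\ge c'$ and $\Phi_y(3)-\Phi_y(2)\le c$. The identity $F_2=(v_2F_1+v_1F_3)/(v_1+v_2)$ defines a disguise $d$ with
\[
f_d(y)\le\frac{v_1c-v_2c'}{v_1+v_2}<0\qquad\text{for every completion }y .
\]
So the maximizer is not implementable.
\end{proof}

\paragraph{Examples.}
For a distribution with a density, $\varphi(c)/c=1+G(c)/(c\,g(c))$. The condition thus says that $\log G$ is concave as a function of $\log c$. Integrals of log-concave densities are log-concave~\cite{BB05}, so it holds whenever $\log c$ has a log-concave density. This covers the uniform distribution on any interval, and truncations of the exponential, gamma, Weibull and log-normal distributions.

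In contrast, $G(c)=(c+c^2)/2$ on $[0,1]$ is regular, but $\varphi(c)/c=(2+3c)/(1+2c)$ is decreasing. So regularity together with diminishing marginal returns, the candidate condition proposed in~\cite{ADT21}, is not sufficient.

\paragraph{From implementability to optimality.}
Let $C=[0,\bar c]$, and suppose that $\varphi=c+G/g$ is continuous and strictly increasing, with $\varphi(0)=0$. By Lemma~\ref{lem:cap}, type $c$ is paid $s+c\,e(c)+\int_c^{\bar c}e$ in expectation. Exchanging the order of integration gives the usual identity
\begin{equation}\label{eq:rev}
\Rev=\E\Big[\sum_ix_i(c)\big(R_i-\varphi(c)\gamma_i\big)\Big]-s .
\end{equation}
Suppose that $\varphi(c)/c$ is non-decreasing and that limited liability is relaxed to $U\ge0$. Then~\eqref{eq:affine} with $s=0$ is optimal, even among randomized contracts.

Under limited liability, the rent $s^*$ can be positive. Following~\cite{ADT21}, consider instances with $R_i<\bar c\,\gamma_i$ for all $i\ge1$. Let $c^\circ$ solve $\varphi(c^\circ)=\bar c$. Virtual welfare maximizers recommend the null action to all types $c\ge c^\circ$.

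\begin{proposition}\label{prop:power}
A virtual welfare maximizer is the allocation rule of an optimal contract in every such instance if and only if $G(c)=Kc^a$ on $[0,c^\circ]$ for some $K,a>0$. In that case the linear contract $\frac a{a+1}r$ is optimal.
\end{proposition}

\begin{proof}
The power law holds if and only if $\sigma$ is constant on $(0,c^\circ]$, with value $\sigma=a/(a+1)$. If it is, then under the contract $\sigma r$ a type $c\le c^\circ$ maximizes $\sigma(R_i-\varphi(c)\gamma_i)$. Types above $c^\circ=\sigma\bar c$ take the null action, and $s=0$. By~\eqref{eq:rev} the contract is optimal.

Otherwise there are $0<z_2<z_1<c^\circ$ with $\sigma(z_2)\ne\sigma(z_1)$. If $\sigma(z_2)<\sigma(z_1)$, the instance in the proof of Theorem~\ref{thm:virtual} can be chosen with $v_1<\bar c$, and no maximizer is implementable.

So suppose that $\sigma(z_2)>\sigma(z_1)$, and put $v_l=\varphi(z_l)$ for $l=1,2$. Let $\gamma=(0,1,1+\eta)$ and $R=(0,v_1,v_1+\eta v_2)$. Each costly action $i$ yields reward $R_2$ with probability $R_i/R_2$, and a non-null outcome of reward $0$ otherwise. A maximizer has $\Phi(\gamma_1)=z_1$ and $\Phi(\gamma_2)=z_1+\eta z_2$. Since $(R_2/R_1)F_1\ge F_2$, Corollary~\ref{cor:int} gives $s^*\ge v_1(\sigma(z_2)-\sigma(z_1))$. By~\eqref{eq:rev}, its revenue is at most
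\[
(v_1-z_1)G(z_1)+\eta(v_2-z_2)G(z_2)-v_1\big(\sigma(z_2)-\sigma(z_1)\big).
\]
The linear contract $\sigma(z_1)r$ earns at least $(v_1-z_1)G(z_1)$, which is strictly more for small $\eta$.
\end{proof}

\section{Conclusion}

The incentive constraints of all types can be summarized by one concave function. This yields a characterization of implementability with certificates of optimal size, an approximation scheme with optimal exponent under Gap-ETH, and an exact description of the distributions for which Myerson's candidate is always implementable.

Two limitations remain. Our characterization assumes bounded types. Our algorithm assumes that costs and rewards are on a common scale, and we do not know whether the same running time is possible, for error $\epsilon R_n$, when $\bar c\,\gamma_n$ is arbitrarily larger than $R_n$.

\appendix
\numberwithin{equation}{section}

\section{Tightness of the Characterization}\label{app:tight}

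In this appendix we complete the proof of Theorem~\ref{thm:char}. Fix $J\ge1$. For $b\in[J]$, let $c_b=b+1$ be a type and put $e_b=10(J+1-b)$.

Besides the null action, there are three actions for each $b$, with efforts $e_b+6$, $e_b-6$ and $e_b$. The first two each lead surely to an outcome of their own, whose reward equals their effort. The third leads to these two outcomes with probabilities $p_b$ and $1-p_b$, where
\[
p_0=p_J=\tfrac12,\qquad\frac{p_b}{1-p_b}=\frac{6c_b}{6c_b-2}\quad(0<b<J).
\]
Its expected reward is within $1$ of $e_b$, so rewards increase with effort. The rule recommends the third action to type $c_b$.

Only these three actions are supported on these two outcomes. Every disguise at $c_b$ is therefore a convex combination of obedience and the $(p_b,1-p_b)$ mixture of the first two actions.

A completion takes a value $e_b+5+w_b$ on the gap $(c_{b-1},c_b)$, where $w_b\in[-5,5]$. Set $w_0=1$ and $w_{J+1}=-1$. From the definition of the cap,
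\[
\Phi_y(e_b+6)-\Phi_y(e_b)=6c_b-(1-w_b)_+,\qquad\Phi_y(e_b)-\Phi_y(e_b-6)=6c_b+(1+w_{b+1})_+ .
\]
So all disguises at $c_b$ have $f_d(y)\ge0$ exactly when
\begin{equation}\label{eq:chain}
p_b\big[6c_b-(1-w_b)_+\big]\ \ge\ (1-p_b)\big[6c_b+(1+w_{b+1})_+\big].
\end{equation}
For $b=0$ this says $w_1\le-1$. For $0<b<J$, it forces $w_{b+1}\le-1$ whenever $w_b\le-1$. For $b=J$ it says $w_J\ge1$. These requirements are inconsistent, so the rule is not implementable.

Now omit any report $c_l$. Choose $w_b=-1$ for $1\le b\le l$ and $w_b=1$ for $l<b\le J$. Then~\eqref{eq:chain} holds with equality for $b<l$. It also holds for $b>l$: with equality if $b=J$, and because $(6c_b)^2\ge(6c_b-2)(6c_b+2)$ otherwise. So every plan that avoids $c_l$ satisfies~\eqref{eq:test}. \qed

\section{Hardness of Approximation}\label{app:hard}

In this appendix we prove Theorem~\ref{thm:hard}. Take a graph on $\{1,\dots,N\}$ with independence number $\kappa$, and put
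\[
B=\frac1{4N},\qquad h=\frac{B^2}2 .
\]
Let $\mu>0$ be a sufficiently small absolute constant, and let $N$ be large in terms of $\mu$. The constants hidden in $O(\cdot)$ depend on neither $\mu$ nor $N$. We normalize the instance at the end.

\paragraph{Types and efforts.}
Divide $[3,4]$ into $2N$ intervals of length $2B$. Let $\gamma(\cdot)$ be the convex piecewise linear function on $[0,6]$ with $\gamma(0)=0$ and the following slopes: $1$ on $[0,2]$; $2$ on $[2,3]$; $2+2jB$ on the $j$th interval of $[3,4]$; $3$ on $[4,5]$; and $4$ on $[5,6]$.

Type $\lo$ has cost $1$ and probability $1-2\mu$. Type $\hi$ has cost $\frac14$ and probability $\mu$. Each vertex $b$ is a type, with cost $1/(2+2(2b-1)B)$ and probability $\mu/N$.

Each action $k$ has a \emph{level} $f_k$, effort $\gamma_k=\gamma(f_k)$, and a number $Q_k$:
\begin{center}\small
\begin{tabular}{lcccccccc}
\toprule
$k$&null&token&$\bad_\lo$&$\good_\lo$&$\bad_b$&$\good_b$&$\good_\hi$&$\bad_\hi$\\
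\midrule
$f_k$&$0$&$h$&$1$&$2$&$3+2(2b-2)B$&$3+2(2b-1)B$&$5$&$6$\\
$Q_k$&$0$&$1$&$2$&$2+B$&$2$&$2+B$&$2+B$&$2$\\
\bottomrule
\end{tabular}
\end{center}
Let $V(c)=\max_f\{f-c\gamma(f)\}$ and $I_c(k)=V(c)-(f_k-c\gamma_k)\ge0$. For each type, $I_c$ vanishes on his own good and bad actions. For $\lo$ it also vanishes on the null and token actions, and $V(\lo)=0$. On all remaining actions,
\begin{equation}\label{eq:ineff}
I_\lo\ge1,\qquad I_\hi\ge\tfrac14,\qquad I_b\ge(2B)^2/3>2h .
\end{equation}

\paragraph{Outcomes.}
For a vertex $j$, let $p_j(\bad_b)=1$ if $b$ is adjacent to $j$, and let $p_j(\good_b)=-1$ for each vertex $b\ne j$. All other values of $p_j$ are $0$. Let $\bar p$ be the average of the $p_j$.

A non-null action $k$ leads to outcome $j\in\{1,\dots,N\}$ with probability $(f_k+hp_j(k))/(20N)$, and to a further outcome with probability $Q_k/20$. All of these have reward $20$. With the remaining probability it leads to a non-null outcome of reward $0$. Thus
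\[
R_k=f_k+h\bar p(k)+Q_k\le8 .
\]
Rewards increase with effort, since consecutive levels of non-null actions differ by at least $2B>B+2h$.

\begin{lemma}\label{lem:red}
$\big|\OPT-2-(1-\mu+\mu\kappa/N)B\big|\le2h$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Take an independent set $S$ of size $\kappa$. For each $j\in S$, offer the vector that pays $20N$ on outcome $j$ and nothing otherwise. With this vector and action $k$, type $c$ gets $V(c)-I_c(k)+hp_j(k)$.

By~\eqref{eq:ineff}, every type has a best response among his own two actions. For $\lo$ and $\hi$ the good action is a best response. For $b\in S$, action $\good_b$ under vector $b$ is a best response, because $p_j(\bad_b)=0$ for all $j\in S$. The principal gets at least $Q_k-h$ from a type who takes action $k$. This gives the lower bound.

\smallskip
\emph{Upper bound.} Fix a deterministic IC contract. Let $s=U(\lo)\ge0$, $\theta=s+h$ and $u(c)=U(c)-V(c)$. If $\lo$ takes the null or token action, then $\Rev\le1+h+16\mu<2$. So assume that he takes an action of level at least $1$.

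\smallskip
\emph{Step 1: coarse bounds.} Every payment vector gives a non-null action $k$ an expected payment of the form
\[
P(k)=\sum_ja_j\big(f_k+hp_j(k)\big)+\alpha Q_k+\beta(20-R_k),\qquad a_j,\alpha,\beta\ge0 .
\]
Put $a=\sum_ja_j$. Type $\lo$ may combine any vector in the contract with the token action or with $\good_\lo$. These deviations give $\alpha+10\beta\le\theta$ and $a\le1+\theta$. Hence $P(k)\le f_k+O(\theta)$ for every vector and every non-null $k$.

If type $c$ takes action $k$, his own vector satisfies
\begin{equation}\label{eq:own}
P(k)=f_k+I_c(k)+u(c).
\end{equation}
For $\lo$ this gives $P(k)\ge f_k\ge1$, and so his vector has $a\ge1-O(\theta)$. That vector therefore pays at least $f_{k'}-O(\theta)$ for every non-null $k'$. Every type can choose it, so $u(c)\ge-O(\theta)$ for all $c$. By~\eqref{eq:own}, a type $c$ who takes an action $k$ of level at least $1$ thus has
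\begin{equation}\label{eq:coarse}
I_c(k)=O(\theta),\qquad\text{and }a\ge1-O(\theta)\text{ in his own vector.}
\end{equation}

The principal's utility from type $c$ is $Q_k+h\bar p(k)-I_c(k)-u(c)\le Q_k+h-u(c)$. Let $\Pr[\good]$ be the probability that a good action is taken. For small $\mu$,
\begin{equation}\label{eq:upper}
\Rev\le2+B\Pr[\good]+h-(1-2\mu)s+2\mu\cdot O(\theta)\le2+B\Pr[\good]+2h-s/2 .
\end{equation}
This proves the upper bound if $s\ge2\mu B$, or if $\lo$ or $\hi$ does not take a good action. Assume otherwise. Then $\theta\le3\mu B$. By~\eqref{eq:ineff} and~\eqref{eq:coarse}, these two types take $\good_\lo$ and $\good_\hi$.

\smallskip
\emph{Step 2: the two ends prevent tilting.} Associate with each vector the affine function $\ell(z)=(a-1-\beta)z+2\alpha+18\beta$. For a good or bad action $k$, the difference between $P(k)$ and $f_k+\ell(f_k)+h\sum_ja_jp_j(k)$ is at most $|\alpha-\beta|B+\beta h\le2\theta B$ in absolute value. Put $\tau=12\mu h\ge2\theta B$. The utility of type $c$ from this vector and action, minus $V(c)$, is then within $\tau$ of
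\begin{equation}\label{eq:fine}
\ell(f_k)+h\sum_ja_jp_j(k)-I_c(k).
\end{equation}

Type $\lo$ chooses level $2$ over level $1$. So his own function satisfies $\ell_\lo(2)\ge s-\tau$ and has slope at least $-2\tau$. Hence $\ell_\lo\ge s-5\tau$ on $[2,4]$. Each vertex $b$ may use this vector with $\bad_b$, where all $p_j$ are non-negative. Therefore
\begin{equation}\label{eq:floor}
u(b)\ge s-6\tau\qquad\text{for every vertex }b .
\end{equation}

Since $\lo$ may use any vector with $\good_\lo$, every vector has $\ell(2)\le s+\tau$. Type $\hi$ chooses level $5$ over level $6$, so $\ell_\hi$ has slope at most $2\tau$. Thus $u(\hi)\le\ell_\hi(5)+\tau\le s+8\tau$. Since $\hi$ may use any vector with $\good_\hi$, every vector has $\ell(5)\le s+9\tau$. Consequently
\begin{equation}\label{eq:ceil}
\ell\le s+9\tau\ \text{ on }[2,5]\qquad\text{for every vector in the contract.}
\end{equation}

\smallskip
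\emph{Step 3: the vertices that take good actions are independent.} Suppose that vertex $b$ takes a good action $k$, and consider his own vector. We have $f_k\in[2,5]$ and $p_j(k)\le0$ for all $j$. By~\eqref{eq:ceil}, the three numbers
\[
I_b(k),\qquad-h\sum_ja_jp_j(k),\qquad s+9\tau-\ell(f_k)
\]
are non-negative. By~\eqref{eq:fine}, their sum is at most $s+10\tau-u(b)$. Hence $u(b)\le s+10\tau$, and by~\eqref{eq:floor} each of the three is at most $16\tau=192\mu h$.

The first bound and~\eqref{eq:ineff} give $k=\good_b$. The second gives $a-a_b\le192\mu$, so $a_b\ge\frac12$ by~\eqref{eq:coarse}. For the third, the affine function $s+9\tau-\ell$ is non-negative on $[2,5]$ and at most $16\tau$ at the point $f_k\in[3,4]$. It is therefore at most $32\tau$ on all of $[3,4]$.

A neighbor $b'$ of $b$ may use this vector with $\bad_{b'}$. By~\eqref{eq:fine},
\[
u(b')\ge(s-23\tau)+h/2-\tau>s+10\tau ,
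\]
provided $\mu<1/816$. We showed above that a vertex taking a good action has $u\le s+10\tau$, so $b'$ does not take one. Hence $\Pr[\good]\le1-\mu+\mu\kappa/N$, and~\eqref{eq:upper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Divide all rewards and efforts by $20$. This normalizes the instance and divides $\OPT$ by $20$. By Lemma~\ref{lem:red}, the revenue of an $\epsilon$-optimal contract, for $\epsilon=\eta/N$, determines $\kappa$ up to an additive error of
\[
\frac{(20\epsilon+4h)N}{\mu B}=\frac{80\eta N+1/2}{\mu}.
\]
The standard reduction from 3-SAT turns a formula with $M$ clauses into a graph with $N\le3M$ vertices, whose independence number is the largest number of simultaneously satisfiable clauses. For a small enough constant $\eta$, the estimate of $\kappa$ solves the gap problem of Gap-ETH. An algorithm with running time $2^{o(1/\epsilon)}\poly(N)$ would do so in time $2^{o(\nu)}$. For a suitable constant $\xi$, the gap problem is NP-hard by the PCP theorem, which gives the second assertion.
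\end{proof}

\end{document}
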